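\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Pair correlation of the zeros of $\xi'$]{Pair correlation of the zeros of $\xi'$ up to and beyond $\alpha=1$, without the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, Farmer and Gonek evaluated the form factor $F_1(\alpha,T)$ of the zeros of $\xi'$ for $|\alpha|<1$. We prove their formula unconditionally, with a second main term, uniformly for $T^{|\alpha|}=o(T\log T)$. We then prove an unconditional lower bound for $F_1(\alpha,T)$ on $1\le|\alpha|<3/2$. As $\alpha\to1^+$ this bound tends to $98.7\%$ of the value of the form factor at $1$. Both theorems extend to every higher derivative of $\xi$.
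\end{abstract}
\maketitle

\section{Introduction}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The zeros $\rho=\beta+i\gamma$ of $\xi'$ lie in $0<\beta<1$, and the Riemann Hypothesis (RH) implies that $\beta=\frac12$. We count zeros with multiplicity and let $N_1(T)$ be the number with $0<\gamma\le T$. Our subject is the form factor
\begin{equation}\label{F}
F_1(\alpha,T)=\frac1{N_1(T)}\sum_{0<\gamma,\gamma'\le T}T^{\alpha(\rho-\rho')}\frac4{4-(\rho-\rho')^2}.
\end{equation}
It is real, nonnegative and even in $\alpha$. On RH it is the function studied by Farmer and Gonek \cite{FG}; see also Farmer, Gonek and Lee \cite{FGL}. Put
\[
D_1(\alpha)=\alpha-4\alpha^2+\sum_{k=1}^\infty\frac{(k-1)!}{(2k)!}(2\alpha)^{2k+1}.
\]
Their theorem, which they state with the series truncated at an arbitrarily large index, is that on RH
\begin{equation}\label{FG}
F_1(\alpha,T)=(1+o(1))T^{-2\alpha}\log T+D_1(\alpha)+o(1)
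\end{equation}
for $0\le\alpha<1$. The next two theorems assume no hypothesis.

\begin{theorem}\label{thm1}
There is a constant $c>0$ such that, uniformly for $\alpha\ge0$ with $\eta:=T^{\alpha-1}/\log T\le1$,
\begin{align*}
F_1(\alpha,T)={}&T^{-2\alpha}\bigl(\log T+O(1)\bigr)+D_1(\alpha)+(1+\log2\pi)\frac{\alpha D_1'(\alpha)}{\log T}\\
&+O\Bigl(\frac1{\log^2T}+\frac{e^{-c\sqrt{\alpha\log T}}}{\log T}+\eta\log\frac2\eta\Bigr).
\end{align*}
\end{theorem}

Thus \eqref{FG} holds whenever $1\le T^\alpha=o(T\log T)$, and in particular uniformly on the closed interval $[0,1]$. For fixed $0<\alpha<1$ with $D_1'(\alpha)\ne0$, its error has exact order $1/\log T$.

Let $P_k$ be the Legendre polynomial of degree $k$, and put
\begin{equation}\label{c1}
c_1(\alpha,u)=1-\sum_{k=1}^\infty\frac{(2\alpha)^k}{k!}P_{k-1}\Bigl(1-\frac{2u}\alpha\Bigr).
\end{equation}

\begin{theorem}\label{thm2}
Uniformly for $1\le\alpha\le3/2$, as $T\to\infty$,
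\[
F_1(\alpha,T)\ge B_1(\alpha)-o(1),\qquad\text{where}\quad B_1(\alpha)=\int_{\alpha-1}^{1/2}c_1(\alpha,u)^2\,du .
\]
\end{theorem}

Here are some numerical values, rounded down.
\[
\begin{array}{c|ccccc}
\alpha&1&1.1&1.2&1.3&1.4\\ \hline
B_1(\alpha)&2.74&1.58&0.85&0.41&0.14
\end{array}
\]
For Montgomery's form factor $F(\alpha,T)$ of the zeros of $\xi$ \cite{M}, Goldston, Gonek, \"Ozl\"uk and Snyder \cite{GGOS} proved the lower bound $\frac32-\alpha-o(1)$ in this range, assuming the Generalized Riemann Hypothesis. At $\alpha=1$ their bound is half the true value. For $\xi'$ the loss is much smaller, since $B_1(1)=2.745\ldots$ and $D_1(1)=2.780\ldots$. We know of no earlier positive pointwise lower bound for $F_1$ at any fixed $\alpha>1$.

Define $N_m(T)$ and $F_m(\alpha,T)$ in the same way from the zeros of $\xi^{(m)}$.

\begin{theorem}\label{thm3}
For each fixed $m\ge1$, Theorems \ref{thm1} and \ref{thm2} hold for $F_m$, with $D_1$ and $c_1$ replaced by the functions $D_m$ and $c_m$ in \eqref{Dm} and \eqref{cm}.
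\end{theorem}

The idea of keeping the real parts of the zeros in \eqref{F} comes from Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST}, who removed RH from Montgomery's theorem; see also Aryan \cite{A}. Alp\"oge and Furman \cite{AF} note that their unconditional method for counting simple critical zeros applies to $\xi'$. That application uses the leading terms of \eqref{FG} on average over $\alpha$, whereas Theorem \ref{thm1} is pointwise. For $m\ge2$, Bian \cite{B} obtained the leading terms of $F_m$ on RH for $|\alpha|<1$.

We use a sieve bound to reach $\alpha=1$, as Goldston and Montgomery \cite{GM} did for $\xi$. Theorem \ref{thm2} follows \cite{GGOS} in comparing a long Dirichlet polynomial with a simpler function whose mean square can be computed. Our comparison function is built from Farey fractions, and it leads to a weighted form of Heath-Brown's approximation to $\Lambda(n)$ \cite{HB}. The cross term is handled by stationary phase and the large sieve, in the manner of Conrey, Ghosh and Gonek \cite{CGG} and Bui and Heath-Brown \cite{BH}.

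Section \ref{s2} defines $D_m$ and $c_m$ and discusses the range $\alpha>1$. Section \ref{s3} states an explicit formula and the properties of its coefficients. In Sections \ref{s4} and \ref{s5} we prove Theorems \ref{thm1} and \ref{thm2} for general $m$, which also gives Theorem \ref{thm3}. The arithmetic estimates are proved in Section \ref{s6} and the explicit formula in Section \ref{s7}. We do not obtain an asymptotic formula for any fixed $\alpha>1$.

\section{Higher derivatives and the range $\alpha>1$}\label{s2}

Throughout, $m\ge1$ is fixed and $T$ is large. Implied constants, and the positive constants $c$ and $C$, may depend on $m$ and may change from line to line.

\subsection{The functions $D_m$ and $c_m$}
Let $Q(v)=(1-2v)^m$. For a finite set of indices $B$ put
\[
v_B=\sum_{i\in B}v_i,\qquad \delta_B=\sum_{I\subseteq B}(-1)^{|B|-|I|}Q(v_I).
\]
The polynomial $\delta_B$ is divisible by $\prod_{i\in B}v_i$, and it vanishes if $|B|>m$. Define polynomials $K_r$ by $K_1=Q$ and, for $r\ge2$,
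\[
K_r(v_1,\dots,v_r)=\frac{v_1+\dots+v_r}{v_1\cdots v_r}\sum_{k=1}^r\frac{(-1)^{k-1}}k\sum_{(B_1,\dots,B_k)}\delta_{B_1}\cdots\delta_{B_k}.
\]
The inner sum is over ordered partitions of $\{1,\dots,r\}$ into nonempty blocks. There are at most $2^rr!$ of these in all. Hence, for complex $v$ with $\sum|v_i|$ bounded,
\begin{equation}\label{Kbd}
|K_r(v)|+|\partial K_r/\partial v_i|\le C^rr!,
\end{equation}
where $C$ depends on the bound and the derivative is estimated by Cauchy's inequality.

Let $\Delta_r(\alpha)$ be the simplex $v_i\ge0$, $\sum v_i=\alpha$, with the measure $dv=dv_1\cdots dv_{r-1}$ (a unit mass if $r=1$). For $0<u<\alpha$ set
\begin{align}
D_m(\alpha)&=\sum_{r\ge1}\frac1{r!}\int_{\Delta_r(\alpha)}K_r(v)^2\,v_1\cdots v_r\,dv,\label{Dm}\\
c_m(\alpha,u)&=\sum_{r\ge1}\frac1{r!}\int_{\Delta_r(\alpha)}K_r(v)\sum_{\substack{I\subseteq\{1,\dots,r\}\\ v_I<u}}(-1)^{|I|}\,dv.\label{cm}
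\end{align}
The integrals of $1$ and $v_1\cdots v_r$ over $\Delta_r(\alpha)$ are $\alpha^{r-1}/(r-1)!$ and $\alpha^{2r-1}/(2r-1)!$. So by \eqref{Kbd}, $D_m$ extends to an entire function, while $c_m$ is continuous, and bounded for bounded $\alpha$.

If $m=1$, then $K_r=-2^r(r-1)!\,(v_1+\dots+v_r)$ for $r\ge2$, and \eqref{Dm} is the series $D_1$ above. To recover \eqref{c1}, put $y=u/\alpha$. For $|I|=j$, the proportion of $\Delta_r(\alpha)$ on which $v_I<u$ is $\sum_{i=j}^{r-1}\binom{r-1}iy^i(1-y)^{r-1-i}$. Since $\sum_{j\le i}(-1)^j\binom rj=(-1)^i\binom{r-1}i$, the mean value of the sum over $I$ in \eqref{cm} is
\[
\sum_{i=0}^{r-1}\binom{r-1}i^2(-y)^i(1-y)^{r-1-i}=P_{r-1}(1-2y).
\]
This gives \eqref{c1}.

\subsection{Limits of the asymptotic formula}
On RH, formula \eqref{FG} cannot persist for all $1<\alpha<4/3$. Indeed, the positivity of the Fej\'er kernel then gives, with $b=1/3$,
\[
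\int_{-b}^b(b-|y|)F_1(1+y,T)\,dy\le\int_{-b}^b(b-|y|)F_1(y,T)\,dy.
\]
As $D_1(y)\le y$ on $[0,b]$, Theorem \ref{thm1} bounds the right side by $b+b^3/3+o(1)<0.35$. If \eqref{FG} persisted, then by Fatou's lemma the lower limit of the left side would be at least $b^2D_1(1)+b^4D_1''(1)/12>0.36$.

Determining $F_1$ at a fixed $\alpha>1$ appears to require the variance of almost primes in short intervals, a problem studied in \cite{BCIS}. Theorem \ref{thm2} evaluates the part that is detected by rational frequencies with denominator below $T^{1/2}$, and discards a nonnegative remainder.

\section{An explicit formula and its coefficients}\label{s3}

From now on $\rho=\beta+i\gamma$ runs over the zeros of $\xi^{(m)}$. They are symmetric under $\rho\mapsto\bar\rho$ and $\rho\mapsto1-\bar\rho$. By Conrey \cite{C} they satisfy $0<\beta<1$, and
\begin{equation}\label{N}
2\pi N_m(T)=T(\log T-1-\log2\pi)+O(\log T).
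\end{equation}
In particular, $O(\log(|t|+2))$ of them have $|\gamma-t|\le1$. We write
\begin{gather*}
\LL=\log T,\qquad M=\LL/10,\qquad x=T^\alpha,\qquad X=\log x,\qquad e(y)=e^{2\pi iy},\\
\ell(t)=\log\frac t{2\pi},\qquad\lambda(t)=\frac{\ell(t)}2+\frac{\pi i}4,\qquad\kappa(y)=\min(y,1/y).
\end{gather*}
Note that $|\lambda(t)|\ge2M$ for $t\ge\sqrt T$. Let
\[
Z(t)=\sum_\rho\frac{2x^{\rho-1/2-it}}{1-(\rho-\frac12-it)^2},
\]
and let $Z_T(t)$ be the same sum restricted to $0<\gamma\le T$. The term belonging to $\rho$ is
\begin{equation}\label{term}
\ll x^{\beta-1/2}/(1+(t-\gamma)^2).
\end{equation}
Expand $|Z_T|^2$, integrate by residues, and replace $\rho'$ by $1-\bar\rho'$. As in \cite{BGST}, this gives
\begin{equation}\label{L2}
2\pi N_m(T)F_m(\alpha,T)=\int_{-\infty}^\infty|Z_T(t)|^2\,dt.
\end{equation}

For complex $\lambda\ne0$ put $g_\lambda(n)=(1-\lambda^{-1}\log n)^m$, and let $g_\lambda^{-1}$ be its Dirichlet inverse. Define $b_\lambda$ by $b_\lambda*g_\lambda=g_\lambda\log$. Thus $b_\lambda(1)=0$, and $b_\lambda(n)$ is the $n$th coefficient of $-G_\lambda'/G_\lambda$, where $G_\lambda(s)=\sum g_\lambda(n)n^{-s}$. For $m=1$ these are, apart from sign, the coefficients in \cite{FG} without truncation.

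\begin{proposition}\label{EF}
For $1\le x\le T^{3/2}$ and $\sqrt T\le t\le T$,
\[
Z(t)=-A(t)+\frac{\ell(t)+O(1)}x+O\Bigl(\frac{x^{3/5}\LL^2}t\Bigr),\quad\text{where}\quad
A(t)=\sum_{n\le T^5}\frac{b_{\lambda(t)}(n)\kappa(n/x)}{n^{1/2+it}}.
\]
\end{proposition}

With a sufficiently large constant $C_1$, define
\[
b^*(n)=\LL\,C_1^{r}\,r!\prod_{p\mid n}\frac{\log p}{\LL}\qquad(1<n\le T^5),
\]
where $r=\omega(n)$ is the number of distinct prime factors of $n$. Put $b^*(n)=0$ for other $n$.

\begin{lemma}\label{coef}
\textup{(a)} For distinct primes $p_1,\dots,p_r$,
\[
b_\lambda(p_1\cdots p_r)=(2\lambda)^{1-r}K_r\Bigl(\frac{\log p_1}{2\lambda},\dots,\frac{\log p_r}{2\lambda}\Bigr)\prod_i\log p_i.
\]
\textup{(b)} If $|\lambda|\ge M$ and $n\le T^5$, then $|b_\lambda(n)|\le b^*(n)\le T^{o(1)}$ and $|g_\lambda^{-1}(n)|\le T^{o(1)}$.

\noindent\textup{(c)} If $N\ge\sqrt T$ and $1\le j\le2N$, then
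\[
\sum_{N<n\le2N}b^*(n)b^*(n+j)\ll N\prod_{p\mid j}(1+1/p)^C.
\]
\end{lemma}

\begin{proposition}\label{diag}
For $1\le x\le T^{3/2}$ and $\sqrt T\le t\le T$,
\[
\sum_{n\le T^5}\frac{|b_{\lambda(t)}(n)|^2\kappa(n/x)^2}n=\ell(t)D_m\Bigl(\frac X{\ell(t)}\Bigr)+O\bigl(\LL^{-1}+e^{-c\sqrt X}\bigr).
\]
Also $\sum_nb^*(n)^2\kappa(n/x)^2/n\ll\LL$.
\end{proposition}

Since $b_\lambda(n)$ is a polynomial in $1/\lambda$, we may write
\begin{equation}\label{Laurent}
b_\lambda(n)=\sum_{k\ge0}b^{[k]}(n)\Bigl(\frac M\lambda\Bigr)^k,\qquad b^{[k]}(n)=\int_0^1b_{Me(\theta)}(n)e(k\theta)\,d\theta.
\end{equation}
Here $|b^{[k]}(n)|\le b^*(n)$ for $n\le T^5$. This will let us separate $t$ from $n$.

\section{Proof of Theorem \ref{thm1}}\label{s4}

In this section $1\le x\le T\LL$ and $\eta=x/(T\LL)$.

\subsection{Zeros off the critical line}

\begin{lemma}\label{edge}
The $L^2(\mathbb R)$ norm of $Z_T-Z\cdot1_{[\sqrt T,T]}$ is $O(T^{1/2}\LL^{-10})$.
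\end{lemma}

\begin{proof}
We begin with Jensen's argument on critical points. The function $\xi^{(j)}(\frac12+z)$ has order one and is even or odd. Hence $\Re(\xi^{(j+1)}/\xi^{(j)})(s)=\sum\Re(s-\rho_0)^{-1}$, summed over the zeros $\rho_0=\beta_0+i\gamma_0$ of $\xi^{(j)}$. If $\Re s>\frac12$, the terms $\rho_0$ and $1-\bar\rho_0$ have a positive sum unless $|s-\frac12-i\gamma_0|\le|\beta_0-\frac12|$. Applying this $m$ times, we see that for each $\rho$ with $\beta>\frac12$ there is a zero $\rho_0$ of $\xi$ with $\beta_0\ge\beta$ and $|\gamma_0-\gamma|\le m/2$.

The Vinogradov--Korobov region \cite[Ch.~6]{T} therefore gives $\beta\le1-\LL^{-3/4}$ for $|\gamma|\le T^2$. For these zeros,
\[
x^{\beta-1/2}\le E:=(T\LL)^{1/2}\exp(-\LL^{1/4}).
\]
Ingham's theorem \cite[Ch.~9]{T} implies that $\zeta$ has $O(U^{3(1-\sigma)}\log^5U)$ zeros with $\beta_0\ge\sigma\ge\frac12$ and $|\gamma_0|\le U$. Consequently
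\begin{equation}\label{low}
\sum_{0<\gamma\le2\sqrt T}x^{2\beta-1}\ll\LL^C\max_{\frac12\le\sigma\le1-\LL^{-3/4}}T^{2\sigma-1+\frac32(1-\sigma)}\ll T\LL^C\exp(-\tfrac12\LL^{1/4}).
\end{equation}

Now use \eqref{term}. For $\sqrt T\le t\le T$ we have
\[
Z-Z_T\ll E\LL\bigl(t^{-1}+(1+T-t)^{-1}\bigr)+T^{-1}.
\]
For $t>T$ we have $Z_T\ll E\LL/(1+t-T)$. For $t<\sqrt T$, the zeros with $\gamma>2\sqrt T$ contribute $O(E\LL/(2\sqrt T-t))$ to $Z_T$. By Cauchy's inequality, the rest of $Z_T$ has squared norm at most $O(\LL)$ times the sum in \eqref{low}. The lemma follows.
\end{proof}

\subsection{The mean square of $A$}
Put $Y=\frac1{10}\max(x/\LL,T/\LL^3)$ and $a^*(n)=b^*(n)\kappa(n/x)n^{-1/2}$. Then $\sum a^*(n)\le x^{1/2}T^{o(1)}$. Let $f$ be a nonnegative nonincreasing function with $f(y)\le\min(1/y,1/(Yy^2))$. We claim that
\begin{equation}\label{off}
\sum_{n<n'}a^*(n)a^*(n')f\Bigl(\log\frac{n'}n\Bigr)\ll x\int_0^\infty f(y)\,dy+T^{2/3}.
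\end{equation}
The terms with $n'>2n$ contribute at most $T^{o(1)}x/Y$. Those with $n'\le2n$ and $n\le\sqrt T$ contribute at most $T^{1/2+o(1)}$. For $N\ge\sqrt T$, Lemma \ref{coef}(c) bounds the terms with $N<n\le2N$ and $n'=n+j\le2n$ by
\[
\ll\kappa(N/x)^2\sum_{j\ge1}f\Bigl(\frac j{4N}\Bigr)\prod_{p\mid j}(1+1/p)^C\ll\kappa(N/x)^2N\int_0^\infty f,
\]
because the product has bounded mean value. Summing over dyadic $N$ proves \eqref{off}.

By \eqref{Laurent}, $A(t)=\sum_k(M/\lambda(t))^kA_k(t)$, where $A_k(t)=\sum_na_k(n)n^{-it}$ and $|a_k|\le a^*$. The indicator of an interval $I$ of length at most $2Y$ has a majorant whose Fourier transform is $O(Y)$ and is supported in $[-1/Y,1/Y]$. So Proposition \ref{diag} and \eqref{off} give
\[
\int_I|A_k|^2\ll Y\LL+x\ll Y\LL .
\]
By Minkowski's inequality the same bound holds for $A$ when $I\subseteq[\sqrt T,T]$.

Choose a smooth $0\le W\le1$, supported in $[Y,T]$ and equal to $1$ on $[2Y,T-Y]$, with $W^{(i)}\ll Y^{-i}$. Then $\int_{\sqrt T}^T|A|^2=\int W|A|^2+O(Y\LL)$. Integrating by parts at most twice, we find
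\[
\int W(t)\Bigl(\frac M{\lambda(t)}\Bigr)^k\Bigl(\frac M{\overline{\lambda(t)}}\Bigr)^le^{ity}\,dt\ll\frac{(k+l+1)^2}{2^{k+l}}\min\Bigl(T,\frac1{|y|},\frac1{Yy^2}\Bigr).
\]
By \eqref{off}, the off-diagonal terms of $\int W|A|^2$ contribute $O(x\log(2/\eta)+T^{2/3})$. Proposition \ref{diag} evaluates the diagonal. Hence
\begin{equation}\label{msA}
\int_{\sqrt T}^T|A|^2\,dt=\int_{\sqrt T}^T\ell(t)D_m\Bigl(\frac X{\ell(t)}\Bigr)dt+O(\mathcal E),\qquad\mathcal E=\frac T\LL+Te^{-c\sqrt X}+x\log\frac2\eta .
\end{equation}
In particular the left side is $O(T(X+1))$.

\subsection{Completion of the proof}
We return to Proposition \ref{EF}. Over $[\sqrt T,T]$, the square of its last error term has integral $O(T^{3/4})$. The term $x^{-1}(\ell(t)+O(1))$ has squared norm $Tx^{-2}(\LL^2+O(\LL))$. Integration by parts gives $x^{-1}\int\ell(t)A(t)\,dt\ll T^{o(1)}$, and Cauchy's inequality gives $x^{-1}\int|A|\ll Tx^{-1}\sqrt{X+1}\ll\mathcal E$. So \eqref{L2}, Lemma \ref{edge} and \eqref{msA} yield
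\[
2\pi N_m(T)F_m(\alpha,T)=\frac T{x^2}\bigl(\LL^2+O(\LL)\bigr)+\int_{\sqrt T}^T\ell(t)D_m\Bigl(\frac X{\ell(t)}\Bigr)dt+O(\mathcal E).
\]
The function $\ell\mapsto\ell D_m(X/\ell)$ has derivative $D_m(\alpha)-\alpha D_m'(\alpha)$ at $\ell=\LL$, and its second derivative is $O(1/\LL)$ for $\ell\asymp\LL$. With $c_0=1+\log2\pi$, the integral is therefore
\[
T(\LL-c_0)D_m(\alpha)+c_0T\alpha D_m'(\alpha)+O(T/\LL).
\]
Dividing by \eqref{N} proves the theorem.\qed

\section{Proof of Theorem \ref{thm2}}\label{s5}

The asserted bound is continuous in $\alpha$ and vanishes at $3/2$. By compactness we may suppose that $\alpha=\alpha(T)\ge1$ tends to a limit $\alpha_0<3/2$. Put $h=x/T\ge1$.

\subsection{The comparison function}
Fix nonzero, real, smooth functions $\Phi$, $\Psi$, $R$ with compact supports in $(0,1)$, $(0,\infty)\setminus\{1\}$ and $(\alpha_0-1,\frac12)$ respectively. Constants may now depend on these functions. Note that $\Psi_1=\Psi\kappa$ is smooth. Let
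\[
\varrho(q)=\frac{\mu(q)}{\varphi(q)}R\Bigl(\frac{\log q}\LL\Bigr).
\]
For some fixed $0<\varepsilon<1/10$, this is supported on squarefree $q$ with $hT^\varepsilon\le q\le T^{1/2-\varepsilon}$. Define
\[
V(t)=e^{\pi i/4}\,\Phi\Bigl(\frac tT\Bigr)\sum_q\varrho(q)\sum_{\substack{a\ge1\\(a,q)=1}}\Bigl(\frac qa\Bigr)^{1/2}\Psi\Bigl(\frac{tq}{2\pi ax}\Bigr)\Bigl(\frac{tq}{2\pi ea}\Bigr)^{-it}.
\]
Only $t\asymp T$ and $a\asymp q/h$ occur.

\begin{proposition}\label{VV}
As $T\to\infty$,
\begin{align}
\frac1{T\LL}\int|V|^2\,dt&\to\int\Phi^2\cdot\int\Psi(y)^2\frac{dy}y\cdot\int R^2,\label{V2}\\
\frac1{T\LL}\int A\overline V\,dt&\to\int\Phi\cdot\int\Psi(y)\kappa(y)\frac{dy}y\cdot\int R(u)c_m(\alpha_0,u)\,du.\label{AV}
\end{align}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm2}]
On the support of $V$, \eqref{term} gives $Z-Z_T\ll x^{1/2}\LL/T$. Thus $Z_T=-A+o(1)$ there, by Proposition \ref{EF}. We have $\int|Z_T|^2\ge|\int Z_T\overline V|^2/\int|V|^2$, so \eqref{L2} and \eqref{N} give
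\[
\liminf F_m(\alpha,T)\ge\frac{(\int\Phi)^2}{\int\Phi^2}\cdot\frac{(\int\Psi\kappa\,dy/y)^2}{\int\Psi^2\,dy/y}\cdot\frac{(\int R(u)c_m(\alpha_0,u)\,du)^2}{\int R^2}.
\]
The suprema of the three factors are $1$, $\int_0^\infty\kappa^2\,dy/y=1$ and $\int_{\alpha_0-1}^{1/2}c_m(\alpha_0,u)^2\,du$.
\end{proof}

We prove \eqref{V2} first. Distinct fractions $a/q$ and $a'/q'$ occurring in $V$ satisfy $|\log(aq'/a'q)|\gg T^{-1+2\varepsilon}$. Repeated integration by parts shows that such pairs are negligible. On the diagonal, M\"obius inversion gives
\[
\sum_{(a,q)=1}\frac qa\Psi\Bigl(\frac{tq}{2\pi ax}\Bigr)^2=\varphi(q)\int\Psi(y)^2\frac{dy}y+O(hT^{o(1)}).
\]
Now \eqref{V2} follows from $q\ge hT^\varepsilon$ and the standard estimate
\begin{equation}\label{muphi}
\sum_{q\le y}\frac{\mu(q)^2}{\varphi(q)}=\log y+O(1).
\end{equation}
The rest of this section proves \eqref{AV}.

\subsection{Reduction to character sums}
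Put $t_0=2\pi an/q$. The term of $\int A\overline V$ indexed by $(q,a,n)$ is
\[
\varrho(q)\Bigl(\frac q{an}\Bigr)^{1/2}\kappa\Bigl(\frac nx\Bigr)e^{-\pi i/4}\int w(t)\Bigl(\frac t{et_0}\Bigr)^{it}dt,\qquad w(t)=b_{\lambda(t)}(n)\Phi\Bigl(\frac tT\Bigr)\Psi\Bigl(\frac{tq}{2\pi ax}\Bigr).
\]
By \eqref{Laurent}, $w^{(j)}\ll_jT^{-j+o(1)}$. The phase has derivative $\log(t/t_0)$. So the integral is $O(T^{-100})$ unless $t_0\asymp T$, that is, unless $n\asymp x$. In that case stationary phase evaluates it as
\[
e^{\pi i/4-it_0}\sqrt{2\pi t_0}\,w(t_0)+O(T^{-1/2+o(1)}).
\]
For each $q$ the errors total at most $T^{o(1)}q^{-1}(q/h)\,x\,(h/x)^{1/2}T^{-1/2}=T^{o(1)}$. Hence
\begin{equation}\label{sp}
\int A\overline V\,dt=2\pi\sum_q\varrho(q)\sum_{(a,q)=1}\sum_nb_{\lambda(t_0)}(n)\Phi\Bigl(\frac{t_0}T\Bigr)\Psi_1\Bigl(\frac nx\Bigr)e\Bigl(-\frac{an}q\Bigr)+O(T^{1/2}).
\end{equation}
Write $d=(n,q)$, $n=dk$ and $q=dq'$, so that $(ak,q')=1$. In terms of Gauss sums,
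\begin{equation}\label{gauss}
e\Bigl(-\frac{an}q\Bigr)=\frac1{\varphi(q')}\sum_{\chi\bmod q'}\tau(\bar\chi)\chi(-ak).
\end{equation}

\subsection{The nonprincipal characters}

\begin{lemma}\label{nonp}
The nonprincipal characters in \eqref{gauss} contribute $O(T^{1-\varepsilon/10})$ to \eqref{sp}.
\end{lemma}

\begin{proof}
By \eqref{Laurent}, $b_{\lambda(t_0)}(n)$ is the mean of $b_\lambda(n)(1-\lambda/\lambda(t_0))^{-1}$ over the circle $|\lambda|=M$. We fix such a $\lambda$ and write $b=b_\lambda$, $g=g_\lambda$. Since $t_0=2\pi T(ah/q)(n/x)$, we have
\[
\Phi(t_0/T)\Psi_1(n/x)\bigl(1-\lambda/\lambda(t_0)\bigr)^{-1}=\Omega(ah/q,n/x),
\]
where $\Omega$ is supported in a fixed compact subset of $(0,\infty)^2$ and each of its derivatives is $O(1)$.

Let $\chi$ be induced by the primitive character $\psi$ modulo $f>1$, and write $q=djf$. Since $q$ is squarefree, $|\tau(\bar\chi)|=\sqrt f$. Fix $d$, $j$ and a dyadic range $F<f\le2F$. Then $a$ lies in an interval $a\asymp N_0:=djF/h$ that does not depend on $f$, and
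\begin{equation}\label{sizes}
djF\le T^{1/2-\varepsilon},\qquad T^\varepsilon\ll N_0\le T^{1/2-\varepsilon},\qquad N_0x/d=TjF.
\end{equation}
Also $|\varrho(q)\tau(\bar\chi)|/\varphi(q')\le T^{o(1)}/(dj^2F^{3/2})$. As $\sum_{d,j,F}1/(dj)\ll\LL^3$, it suffices to prove that
\begin{equation}\label{target}
J:=\sum_{F<f\le2F}\ \sideset{}{^*}\sum_{\psi\bmod f}\Bigl|\sum_{\substack{(a,dj)=1\\(k,j)=1}}b(dk)\psi(ak)\,\Omega\Bigl(\frac{ah}{djf},\frac{dk}x\Bigr)\Bigr|\le T^{1-\varepsilon/8+o(1)}jF^{3/2}.
\end{equation}
The star restricts the sum to primitive characters.

Suppose first that $F\le T^{\varepsilon/4}$. By M\"obius inversion and partial summation, the sum over $a$ is at most $T^{o(1)}F$. Thus $J\le T^{o(1)}F^3x/d\le T^{1-\varepsilon+o(1)}jF^4$, which gives \eqref{target}.

Now let $F>T^{\varepsilon/4}$, and put $y=T^{(1-\varepsilon)/2}$. The relation $b*g=g\log$ gives Vaughan's identity in the form
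\[
b_{>y}=g^{-1}_{\le y}*(g\log)-(g^{-1}_{\le y}*b_{\le y})*g+g^{-1}_{>y}*(b_{>y}*g),
\]
where a subscript restricts the support. Note that $x^{1/2}\le y^2$. So on $n\asymp x$ the function $b$ is a sum of $O(\LL^2)$ convolutions $\beta_1*\beta_2$. Here $\beta_i$ is bounded by $T^{o(1)}$ and supported in $(N_i,2N_i]$, we have $N_1N_2\asymp x$, and one of the following holds:
\begin{itemize}
\item[(I)] $N_1\ll y$, and $\beta_2$ equals $g$ or $g\log$ on its interval;
\item[(II)] $y\ll N_2\ll y^2$.
\end{itemize}
A factorization $dk=n_1n_2$ can be written uniquely as $n_i=d_ik_i$, with $d_1d_2=d$ and $(k_1,d_2)=1$. We fix $d_1,d_2$ at the cost of a factor $T^{o(1)}$. By Mellin inversion, $\Omega(y_1,y_2)$ is an integral of $y_1^{i\tau_1}y_2^{i\tau_2}$ against a function that is $O((1+|\tau_1|+|\tau_2|)^{-10})$.

For fixed $\tau_1,\tau_2$, the absolute value in \eqref{target} becomes $|S_1(\psi)S_2(\psi)|$. The sum $S_1$ is over the products $ak_1\asymp U_1:=N_0N_1/d_1$, and $S_2$ is over $k_2\asymp U_2:=N_2/d_2$. Their coefficients are bounded by $T^{o(1)}$ and do not depend on $f$ or $\psi$. We have $U_1U_2\asymp TjF$. The large sieve \cite[Thm.~7.13]{IK} gives
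\begin{equation}\label{LS}
\sum_{f\le2F}\ \sideset{}{^*}\sum_{\psi\bmod f}|S_i(\psi)|^2\le T^{o(1)}(F^2+U_i)U_i.
\end{equation}

In case (I), \eqref{sizes} gives $F^2+U_1\ll T^{1-\varepsilon}$. M\"obius inversion, partial summation and the P\'olya--Vinogradov inequality give $|S_2(\psi)|\le(1+|\tau_2|)T^{o(1)}F^{1/2}$. By Cauchy's inequality and \eqref{LS}, $\sum_f\sum^*_\psi|S_1(\psi)|\le FT^{1-\varepsilon+o(1)}$. These terms therefore satisfy \eqref{target}.

In case (II) we have $U_2\ll T^{1-\varepsilon}$. Also $U_2\gg y/d\ge T^{\varepsilon/2}jF$, so that $U_1\ll T^{1-\varepsilon/2}$. By Cauchy's inequality and \eqref{LS}, the contribution to $J$ is at most
\begin{align*}
&T^{o(1)}\sqrt{U_1U_2}\,\bigl(F^2+F\sqrt{U_1}+F\sqrt{U_2}+\sqrt{U_1U_2}\bigr)\\
&\qquad\le T^{o(1)}\bigl(T^{1-\varepsilon/4}j^{1/2}F^{3/2}+TjF\bigr).
\end{align*}
Since $F>T^{\varepsilon/4}$, this also satisfies \eqref{target}.
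\end{proof}

\subsection{The principal characters}
The principal character contributes $\mu(q')/\varphi(q')$ to \eqref{gauss}, independently of $a$. Since $b_{\lambda(t)}(n)\Phi(t/T)$ has total variation at most $T^{o(1)}$,
\[
\sum_{(a,q)=1}b_{\lambda(t_0)}(n)\Phi\Bigl(\frac{t_0}T\Bigr)=\frac{\varphi(q)}{2\pi n}\int b_{\lambda(t)}(n)\Phi\Bigl(\frac tT\Bigr)dt+O(T^{o(1)}).
\]
The contribution of this error to \eqref{sp} is at most
\[
T^{o(1)}\sum_{hT^\varepsilon\le q\le\sqrt T}q^{-2}\sum_{n\ll x}(n,q)\le T^{1-\varepsilon+o(1)}.
\]
Together with Lemma \ref{nonp}, this gives
\[
\int A\overline V\,dt=\int\Phi\Bigl(\frac tT\Bigr)\sum_n\frac{b_{\lambda(t)}(n)\Theta(n)}n\Psi_1\Bigl(\frac nx\Bigr)dt+O(T^{1-\varepsilon/10}),
\]
where
\begin{equation}\label{Theta}
\Theta(n)=\sum_q\varrho(q)\varphi(q)\frac{\mu(q')}{\varphi(q')}=\sum_{d\mid n}\mu(d)\sum_{(q',n)=1}\frac{\mu(q')^2}{\varphi(q')}R\Bigl(\frac{\log dq'}\LL\Bigr).
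\end{equation}
So \eqref{AV} follows from the next proposition, which is proved in Section \ref{s6}.

\begin{proposition}\label{main}
Uniformly for $t/T$ in the support of $\Phi$,
\[
\frac1\LL\sum_n\frac{b_{\lambda(t)}(n)\Theta(n)}n\Psi_1\Bigl(\frac nx\Bigr)\to\int\Psi_1(y)\frac{dy}y\int R(u)c_m(\alpha_0,u)\,du .
\]
\end{proposition}

\section{Proof of the arithmetic estimates}\label{s6}

\subsection{Proof of Lemma \ref{coef}}
Let
\[
\vartheta=\sum_{j=1}^m\binom mj(-\lambda)^{-j}\,\mu*\log^j .
\]
Then $G_\lambda(s)=\zeta(s)(1+\sum\vartheta(n)n^{-s})$, and so
\begin{equation}\label{bform}
b_\lambda=\Lambda+\log\cdot\sum_{k\ge1}\frac{(-1)^{k-1}}k\vartheta^{*k},\qquad g_\lambda^{-1}=\mu*\sum_{k\ge0}(-1)^k\vartheta^{*k}.
\end{equation}
If $v_i=\log p_i/(2\lambda)$, then $\vartheta(\prod_{i\in B}p_i)=\delta_B$ for nonempty $B$. This gives (a).

For (b), let $\Lambda_k=\Lambda^{*k}$ and restrict all functions to $n\le T^5$. The recursion
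\[
\mu*\log^{j+1}=(\mu*\log^j)\log+(\mu*\log^j)*\Lambda
\]
shows that $0\le\mu*\log^j\ll\sum_{1\le i\le j}\LL^{j-i}\Lambda_i$ for $1\le j\le m$. Hence $|\vartheta|\le\sum_{i\ge1}(C/\LL)^i\Lambda_i$. After doubling $C$, we get
\begin{equation}\label{maj}
\sum_{k\ge1}|\vartheta|^{*k}\le\sum_{k\ge1}(C/\LL)^k\Lambda_k.
\end{equation}
Let $n=\prod p^{a_p}$ have $r$ distinct prime factors, and put $i=k-r$. Then
\[
\Lambda_k(n)=\sum_{\substack{i_p\ge0\\ \sum i_p=i}}k!\prod_{p\mid n}\binom{a_p-1}{i_p}\frac{(\log p)^{i_p+1}}{(i_p+1)!}.
\]
We have $k!\le2^kr!\,i!$ and $\binom{a_p-1}{i_p}\le a_p^{i_p}/i_p!$. By the multinomial theorem,
\[
i!\prod_p\frac{(a_p\log p)^{i_p}}{i_p!}\le(5\LL)^i .
\]
So each term of $\Lambda_k(n)$ is at most $2^kr!\,(5\LL)^i\prod_p(\log p)/(i_p+1)!$. Summing freely over the $i_p$, we bound \eqref{maj} by $r!\prod_{p\mid n}(2Ce^{10C}\log p/\LL)$. By \eqref{bform}, $|b_\lambda|\le b^*$ if $C_1$ is large enough.

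Arrange the primes dividing $n$ in decreasing order. The $i$th one satisfies $i\log p\le5\LL$, so
\begin{equation}\label{fact}
r!\prod_{p\mid n}\frac{\log p}\LL\le\prod_{p\mid n}\min\Bigl(5,\frac{r\log p}\LL\Bigr).
\end{equation}
The divisor bound now gives the rest of (b).

For (c), let $f_y$ be the multiplicative function with $f_y(p^a)=2C_1\min(5,y\log p/\LL)$ for $a\ge1$. By \eqref{fact},
\[
b^*(n)\le\LL\sum_{y=1}^\infty2^{-y}f_y(n),
\]
as the term $y=r$ already suffices. We apply Henriot's theorem \cite[Cor.~2 and the remark after Cor.~1]{He} to the polynomials $n$ and $n+j$. For nonnegative multiplicative $f,f'$ that are bounded by a fixed constant on prime powers, for large $N$, and for $1\le j\le2N$, it gives
\[
\sum_{N<n\le2N}f(n)f'(n+j)\ll\prod_{p\mid j}\Bigl(1+\frac1p\Bigr)^C\frac N{\log^2N}\exp\Bigl(\sum_{p\le N}\frac{f(p)+f'(p)}p\Bigr).
\]
Splitting at $p=T^{1/y}$ shows that $\sum_{p\le T^5}f_y(p)/p\ll\log2y$. Since $\sum_y2^{-y}(2y)^C$ converges, (c) follows.\qed

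\subsection{A convolution estimate}
For $j=1,2$, say that a positive measure $\sigma$ on $[0,\infty)$ has type $j$ if
\[
\sigma([0,u])\le Cu^j\quad\text{and}\quad\sigma([u,u+1])\le C(u+1)^{j-1}\qquad(u\ge0).
\]
By Chebyshev's estimate, the measure $\nu_j$ with mass $\Lambda(n)^j/n$ at each point $\log n$ has type $j$. By induction, a convolution of $k-1$ measures of type $j$ gives $[0,u]$ mass at most $(Cu)^{j(k-1)}/(j(k-1))!$. Convolving once more, we find for measures $\sigma_i$ of type $j$ that
\begin{equation}\label{conv}
(\sigma_1*\dots*\sigma_k)([u,u+1])\le C^k\LL^{jk-1}/k!^{\,j}\qquad(k\ge1,\ u\le5\LL).
\end{equation}
In applying this, we use that an integer with $\omega(n)=r$ arises from $r!$ ordered $r$-tuples of prime powers.

\subsection{Proof of Proposition \ref{diag}}
Write $\lambda=\lambda(t)$, and note that $\kappa(n/x)^2=e^{-2|\log n-X|}$. By \eqref{conv} with $j=2$, the integers with $\omega(n)=r$ contribute $O(\LL C^r/r!)$ to $\sum b^*(n)^2\kappa(n/x)^2/n$. This proves the second assertion.

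Let $\nu$ be the part of $\nu_2$ coming from primes. By Lemma \ref{coef}(a), the integers with $\omega(n)=r$ contribute to the first sum
\begin{equation}\label{Ir}
\frac{|2\lambda|^{2-2r}}{r!}\int_{\sum u_i\le5\LL}\Bigl|K_r\Bigl(\frac{u_1}{2\lambda},\dots,\frac{u_r}{2\lambda}\Bigr)\Bigr|^2e^{-2|\sum u_i-X|}\,d\nu(u_1)\cdots d\nu(u_r),
\end{equation}
apart from errors due to higher prime powers and to tuples with a repeated prime. For $r=1$ the error is $O(x^{-1/3})$. For $r\ge2$, the sums $\sum_{p}\sum_{a\ge2}p^{-a}\log^2p$ and $\sum_pp^{-2}\log^4p$ converge, and we apply \eqref{conv} to the remaining variables, if there are any. By Lemma \ref{coef}(b) and \eqref{Kbd}, the error is $O(C^r/(r!\LL))$.

Let $X'$ be real, and suppose that both $f(u)$ and the variation of $f$ on $[u,u+1]$ are $O(e^{-2|u-X'|})$. The prime number theorem with the classical error term gives
\[
\int_0^\infty f\,d\nu=\int_0^\infty f(u)\,u\,du+O\bigl(e^{-c\sqrt{|X'|}}\bigr).
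\]
We use this to replace each $d\nu(u_i)$ in \eqref{Ir} by $u_i\,du_i$ in turn, taking $X'=X-\sum_{l\ne i}u_l$. For $r=1$ the error is $O(e^{-c\sqrt X})$. For $r\ge2$ it is $O(C^r/(r!\LL))$ by \eqref{Kbd} and \eqref{conv}, since $\nu$ and $u\,du$ both have type $2$.

Summing over $r$, we find that the sum in the proposition equals
\[
\int_0^{5\LL}u\,\mathcal D\Bigl(\frac u{2\lambda},\frac u{2\bar\lambda}\Bigr)e^{-2|u-X|}\,du+O\bigl(\LL^{-1}+e^{-c\sqrt X}\bigr),
\]
where
\[
\mathcal D(z,z')=\sum_{r\ge1}\frac{(zz')^{r-1}}{r!}\int_{\Delta_r(1)}K_r(zv)K_r(z'v)\,v_1\cdots v_r\,dv.
\]
This function is entire and symmetric, and $D_m(z)=z\mathcal D(z,z)$. The factor multiplying $e^{-2|u-X|}$ has second derivative $O(1/\LL)$ on $[0,5\LL]$. The weight $e^{-2|u-X|}$ is symmetric about $X$ and has integral $1$ over $\mathbb R$. By Taylor's theorem, the integral is
\[
X\mathcal D(z,\bar z)+O(\LL^{-1}+e^{-X}),\qquad z=X/(2\lambda).
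\]
By symmetry, $\mathcal D(z,\bar z)=\mathcal D(\Re z,\Re z)+O(|\Im z|^2)$. Finally $\Re z=X/\ell(t)+O(\LL^{-2})$ and $\Im z\ll1/\LL$. The proposition follows.\qed

\subsection{Proof of Proposition \ref{main}}
By \eqref{Theta} and \eqref{muphi}, $\Theta(n)\ll2^{\omega(n)}\LL$. Fix a small $\theta>0$. We first discard the $n\asymp x$ that are not squarefree or that have a prime factor at most $T^\theta$. Those with $\omega(n)=1$ are higher prime powers and contribute $o(1)$. The primes up to $T^\theta$ and the higher prime powers have total $\nu_1$-mass $O(\theta\LL+1)$. So by \eqref{conv} with $j=1$, the discarded $n$ with $\omega(n)=r\ge2$ satisfy
\[
\sum\frac{2^rb^*(n)}n\ll\frac{C^r}{r!}\Bigl(\theta+\frac1\LL\Bigr).
\]
Their total contribution is $O(\theta)+o(1)$.

Each remaining $n$ is a product of $r\le2/\theta$ distinct primes $p_i=T^{v_i}$ with $v_i>\theta$. Removing the condition $(q',n)=1$ changes \eqref{Theta} by $o(1)$. Then \eqref{muphi} gives
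\[
\Theta(n)=\LL\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}\int_{v_I}^\infty R(u)\,du+O_\theta(1).
\]
Since $2\lambda(t)=\LL+O(1)$, Lemma \ref{coef}(a) gives
\[
b_{\lambda(t)}(n)=\LL^{1-r}\bigl(K_r(v)+O_\theta(1/\LL)\bigr)\prod_i\log p_i .
\]
Tuples with a repeated prime are negligible. By the prime number theorem we may replace each sum over $p_i$, with weight $(\log p_i)/p_i$, by an integral against $\LL\,dv_i$. We then substitute $y=T^{v_1+\dots+v_r}/x$ for $v_r$. The contribution of the remaining $n$ therefore tends to
\[
\int\Psi_1(y)\frac{dy}y\ \sum_{r\ge1}\frac1{r!}\int_{\substack{v\in\Delta_r(\alpha_0)\\ \min v_i>\theta}}K_r(v)\sum_I(-1)^{|I|}\int_{v_I}^\infty R(u)\,du\,dv.
\]
Let $\theta\to0$. Dominated convergence applies by \eqref{Kbd}, and \eqref{cm} gives the result.\qed

\section{Proof of the explicit formula}\label{s7}

We prove Proposition \ref{EF}. Write $\xi=\Gamma_0\zeta$, $L=\Gamma_0'/\Gamma_0$ and $H=\xi^{(m+1)}/\xi^{(m)}$. Let $\Re s\ge11/10$ with $|s|$ large. Stirling's formula gives $L(s)=\frac12\log(s/2\pi)+O(1/|s|)$, and each derivative of $L$ is $O(1/|s|)$. By Leibniz's rule,
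\[
\frac{\xi^{(j)}(s)}{\Gamma_0(s)}=\sum_n\frac{(L(s)-\log n)^j}{n^s}+O\Bigl(\frac{|L(s)|^{j-1}}{|s|}\Bigr)\qquad(j=m,\ m+1).
\]
For large $|\lambda|$ we have $\sum|\vartheta(n)|n^{-21/20}\le\frac12$. So $G_\lambda(s)$ is bounded away from zero, and \eqref{bform} gives $\sum|b_\lambda(n)|n^{-11/10}\ll1$. Dividing the two formulas, we obtain
\begin{equation}\label{H}
H(s)=L(s)-\sum_nb_{L(s)}(n)n^{-s}+O(1/|s|).
\end{equation}
In particular $H(s)\ll\log(|s|+2)$ for $\Re s\ge11/10$. As $H(1-s)=-H(s)$, the same holds for $\Re s\le-1/10$. In the strip between these half-planes, the Hadamard product and \eqref{N} give $H(s)\ll\log^2|s|$ on a sequence of horizontal segments tending to infinity.

Put $s_0=\frac12+it$. By the residue theorem,
\[
Z(t)=\frac1{2\pi i}\Bigl(\int_{(3/5)}-\int_{(-3/5)}\Bigr)H(s_0+z)\frac{2x^z}{1-z^2}\,dz.
\]
Since $x\ge1$, we may move the left line to $-\infty$. We cross only the pole at $z=-1$, so the left line contributes
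\[
-x^{-1}H(-\tfrac12+it)=x^{-1}H(\tfrac32-it)=x^{-1}\bigl(\overline{\lambda(t)}+O(1)\bigr).
\]

On the right line, $L(s_0+z)=\lambda(t)+O(|z|/t)$ for $|z|\le t/2$. By Cauchy's inequality, the series $\sum b_\lambda(n)n^{-s}$ has bounded derivative in $\lambda$ for large $|\lambda|$. So \eqref{H} gives
\[
H(s_0+z)=\lambda(t)-\sum_nb_{\lambda(t)}(n)n^{-s_0-z}+O(|z|/t)\qquad(|z|\le t/2).
\]
For $|z|>t/2$ the same formula holds with error $O(\log|z|)$. These errors contribute $O(x^{3/5}\LL^2/t)$ to the integral. Since
\[
\frac1{2\pi i}\int_{(3/5)}\frac{2y^z}{1-z^2}\,dz=\kappa(y)\qquad(y>0),
\]
the main terms contribute
\[
\frac{\lambda(t)}x-\sum_n\frac{b_{\lambda(t)}(n)\kappa(n/x)}{n^{1/2+it}}.
\]
The terms with $n>T^5$ total at most $xT^{-2}\sum|b_{\lambda(t)}(n)|n^{-11/10}\ll x^{3/5}/t$. As $\lambda(t)+\overline{\lambda(t)}=\ell(t)$, the proposition follows.\qed

\begin{thebibliography}{GGOS}
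\bibitem[AF]{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeros of the Riemann zeta function are simple and on the critical line}, arXiv:2608.13637.
\bibitem[A]{A} F. Aryan, \emph{On an extension of the Landau--Gonek formula}, J. Number Theory 233 (2022).
\bibitem[BCIS]{BCIS} S. Baluyot, J. B. Conrey, A. Irfan and N. C. Snaith, \emph{Almost primes in short intervals and averages of long Dirichlet polynomial approximations to $(\zeta'/\zeta)^k$}, arXiv:2611.05000.
\bibitem[BGST]{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta-function}, Acta Arith. 214 (2024).
\bibitem[B]{B} J. Bian, \emph{The pair correlation of zeros of derivatives of Riemann's $\xi$-function}, Ph.D. thesis, University of Rochester, 2008.
\bibitem[BH]{BH} H. M. Bui and D. R. Heath-Brown, \emph{On simple zeros of the Riemann zeta-function}, Bull. London Math. Soc. 45 (2013).
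\bibitem[C]{C} J. B. Conrey, \emph{Zeros of derivatives of Riemann's $\xi$-function on the critical line}, J. Number Theory 16 (1983), 49--74.
\bibitem[CGG]{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Simple zeros of the Riemann zeta-function}, Proc. London Math. Soc. 76 (1998).
\bibitem[FG]{FG} D. W. Farmer and S. M. Gonek, \emph{Pair correlation of the zeros of the derivative of the Riemann $\xi$-function}, arXiv:0803.0425.
\bibitem[FGL]{FGL} D. W. Farmer, S. M. Gonek and Y. Lee, \emph{Pair correlation of the zeros of the derivative of the Riemann $\xi$-function}, J. London Math. Soc. 90 (2014).
\bibitem[GGOS]{GGOS} D. A. Goldston, S. M. Gonek, A. E. \"Ozl\"uk and C. Snyder, \emph{On the pair correlation of zeros of the Riemann zeta-function}, Proc. London Math. Soc. 80 (2000).
\bibitem[GM]{GM} D. A. Goldston and H. L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, in Analytic Number Theory and Diophantine Problems, Birkh\"auser, 1987.
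\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana 1 (1985).
\bibitem[He]{He} K. Henriot, \emph{Nair--Tenenbaum bounds uniform with respect to the discriminant}, Math. Proc. Cambridge Philos. Soc. 152 (2012); erratum, ibid. 157 (2014); arXiv:1102.1643.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[M]{M} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24 (1973), 181--193.
\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford, 1986.
\end{thebibliography}
\end{document}
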